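\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{claim}[theo]{Claim}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kb}{\overline{k}}
\begin{document}
\title{The action of symplectic automorphisms of $K3$ surfaces\\
on $CH_0$ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \setcounter{section}{-1}

\section{Introduction}
For a $K3$ surface $S$ over a field $k$, let $A_0(S)\subset CH_0(S)$ be the group of classes of $0$-cycles of degree $0$, with integral coefficients. When $k=\mathbb{C}$, Bloch's conjecture predicts that the action of a correspondence on $A_0(S)$ depends only on its action on $H^0(S,\Omega^2_S)$. A basic test is provided by the symplectic automorphisms, namely those acting trivially on $H^0(S,\Omega^2_S)$, and in this case the answer is now known:
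\begin{theo}\label{complex} {\rm (\cite{voisin}, \cite{huybrechts}, \cite{LYZ}, \cite{chenli})} A symplectic automorphism of a complex projective $K3$ surface $S$ acts as the identity on $CH_0(S)$.
\end{theo}
Voisin \cite{voisin} proved this for involutions, by means of Prym varieties, and Huybrechts \cite{huybrechts} treated the other finite orders. Automorphisms of infinite order were dealt with by Li, Yu and Zhang \cite{LYZ} when the Picard number is at least $3$, and the last case was settled by Chen and Li \cite{chenli}.

All these results concern complex surfaces. In this note we remove the hypothesis on the base field. Two new phenomena appear. In small characteristic the $2$-form no longer controls $CH_0$, and over a nonclosed field there is a torsion obstruction which comes from divisors. We find the exact list of bad characteristics and the exact order of the obstruction.

Let $G$ be the absolute Galois group of $k$ and let $N={\rm NS}(S_{\kb})$. We identify $N_\Q\otimes N_\Q$ with ${\rm End}\,N_\Q$ by letting $x\otimes y$ act as $z\mapsto (x\cdot z)y$. The group of {\it transfers} ${\rm Tr}(N)\subset N\otimes N$ is the subgroup generated by the tensors
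\begin{eqnarray}\label{transfer}
\sum_{\sigma\in G/H}\sigma x\otimes\sigma y,\qquad H\subset G\ \mbox{an open subgroup},\quad x,\,y\in N^H.
\end{eqnarray}
For an automorphism $g$ of $S$, let $N_g\subset N$ be the saturation of $(g_*-Id)N$, and let $d(g)$ be the order of the image of $G$ in ${\rm Aut}\,N_g$. Our main result is the following:

\begin{theo}\label{main} Let $S$ be a $K3$ surface with a rational point over a field $k$ of characteristic $p\geq0$, and let $g$ be a symplectic automorphism of $S$. Assume that
$$(*)\qquad p\notin\{2,3,5,7,11\},\ \mbox{ or $g$ has finite order prime to $p$}.$$
Then for an integer $m$ the following conditions are equivalent:

(i) $m(g_*z-z)=0$ for every field extension $K/k$ and every $z\in A_0(S_K)$.

(ii) The endomorphism $m(g_*-Id)$ of $N$ belongs to ${\rm Tr}(N)$.

\noindent They are satisfied by $m=d(g)$. If $k$ is algebraically closed, $g_*$ is the identity on $CH_0(S)$.
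\end{theo}
For involutions this leads to a universal constant, which we determine.
\begin{theo}\label{involution} (i) Let $i$ be a symplectic involution of a $K3$ surface $S$ with a rational point, over any field of characteristic $\not=2$. Then $i_*-Id$ is annihilated on $A_0(S)$ by ${\rm gcd}(60,d(i))$. In particular
$$60\,(i_*z-z)=0\quad\mbox{for all }z\in A_0(S).$$

(ii) In every characteristic $\not=2$, there exist such a pair $(S,i)$ and a class $z\in A_0(S)$ for which $i_*z-z$ has order exactly $60$.
\end{theo}
Without a rational point, $120(i_*-Id)$ vanishes on all of $CH_0(S)$, see Remark \ref{nopoint}. Finally, none of the five primes can be removed from $(*)$:
\begin{theo}\label{wild} Let $p\in\{2,3,5,7,11\}$. Over every uncountable algebraically closed field of characteristic $p$, there is a $K3$ surface with a symplectic automorphism of order $p$ which acts nontrivially on $CH_0$.
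\end{theo}

The proof of Theorem \ref{main} has two parts. In section \ref{sectorsion} we show that a certain direct summand of $CH^2(S\times S)$ is torsion free over every field, perfect or not. This turns a relation with rational coefficients over $\kb$ into an integral relation over $k$. The control of torsion cycles of codimension $2$ by \'{e}tale cohomology is the method of Bloch and Merkurjev--Suslin, as developed in \cite{CTR}. For surfaces with geometrically trivial $CH_0$, related torsion invariants and the role of permutation modules appear in \cite{gille} and \cite{kahn}. In section \ref{secproof} we treat algebraically closed fields. There we use Theorem \ref{complex} as an input, together with the lifting methods of \cite{LM} and \cite{janglift}. For Theorem \ref{involution}, only Voisin's case of Theorem \ref{complex} is needed. Section \ref{secexamples} contains the examples. We do not prove Bloch's conjecture for general correspondences on $K3$ surfaces.

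\section{Torsion cycles on $S\times S$ and transfers\label{sectorsion}}
Let $S$ be a $K3$ surface over a field $k$, let $o\in S(k)$ and put $Y=S\times S$. The morphisms
$$r_1,\,r_2:Y\rightarrow Y,\qquad r_1(x,y)=(o,y),\quad r_2(x,y)=(x,o)$$
are commuting idempotents. Hence
$$\pi:=(1-r_1^*)(1-r_2^*)$$
is a projector on the Chow groups of $Y$, and on all the cohomology groups of $Y$ used below. For $\Gamma\in CH^2(Y)$ we have
$$\pi(\Gamma)=\Gamma-S\times\Gamma_*(o)-\Gamma^*(o)\times S.$$
Thus $\Gamma$ and $\pi(\Gamma)$ have the same action on $A_0(S_K)$ for every $K/k$, on $N$, and on $H^2(S_{\kb},\Q_\ell)$. We write $B(\Gamma)\in N_\Q\otimes N_\Q$ for the action of $\Gamma$ on $N$. Conversely, a tensor $b=\sum_j x_j\otimes y_j\in N\otimes N$ defines a class $[b]=\sum_j x_j\times y_j\in CH^2(Y_{\kb})$, which satisfies $\pi[b]=[b]$ and $B([b])=b$.

Let $\eta\in S(k(S))$ be the generic point. The following lemma is the argument of Bloch and Srinivas \cite{BS}, in which we keep track of the Galois action.
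\begin{lemm}\label{BSlemma} Assume that $\Gamma_*(\eta-o)=0$ in $CH_0(S_{k(S)})$. Then $B(\Gamma)\in{\rm Tr}(N)$, and $\pi(\Gamma)_{\kb}=[B(\Gamma)]$ in $CH^2(Y_{\kb})$.
\end{lemm}
{\bf Proof.} The class $\Gamma-S\times\Gamma_*(o)$ vanishes on the generic fiber of the first projection. By the localization sequence, it is an integral combination of surfaces which do not dominate the first factor. This remains true over the perfect closure of $k$, which has the same Galois group, so we may assume that $k$ is perfect. It suffices to show that for each such integral surface $Z$ one has $\pi(Z)_{\kb}=[b]$ with $b\in{\rm Tr}(N)$.

Write $Z_{\kb}=\sum_{\sigma\in G/H}\sigma Z_1$, where $Z_1$ is irreducible with stabilizer $H$. If the first projection of $Z_1$ is a point, then $\pi(Z_1)=0$. Otherwise it is a curve $C$, with normalization $\widetilde{C}$, and $Z_1$ is the birational image of a unique prime divisor of $\widetilde{C}\times S_{\kb}$. As ${\rm Pic}^0(S_{\kb})=0$, the class of this divisor is $pr_1^*a+pr_2^*y$ for unique $a\in{\rm Pic}\,\widetilde{C}$ and $y\in N$. Hence $\pi(Z_1)=C\times y$. Both $y$ and the class of $C$ are fixed by $H$, so $\pi(Z)_{\kb}=[b]$ with $b$ of the form (\ref{transfer}).
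\cqfd

\begin{prop}\label{torsionfree} The group $\pi\,CH^2(Y)$ is torsion free.
\end{prop}
{\bf Proof.} Let $\ell$ be a prime, possibly equal to the characteristic $p$. As $CH^2(Y)$ is the motivic cohomology group $H^4(Y,\Z(2))$, the Bockstein map is a surjection
$$H^3(Y,\Z/\ell(2))\rightarrow CH^2(Y)[\ell]$$
which commutes with $\pi$. It thus suffices to prove that $\pi H^3(Y,\Z/\ell(2))=0$.

Assume first $\ell\not=p$. By the Merkurjev--Suslin theorem \cite{MS}, that is, the Beilinson--Lichtenbaum statement in weight $2$, this motivic cohomology group injects into $H^3_{et}(Y,\mu_\ell^{\otimes2})$. In the K\"{u}nneth decomposition of $H^*_{et}(Y_{\kb},\Z/\ell)$, the image of $\pi$ is the tensor square of the cohomology of $S_{\kb}$ in positive degrees. Since $H^1_{et}(S_{\kb},\Z/\ell)=0$, we get $\pi H^j_{et}(Y_{\kb},\mu_\ell^{\otimes2})=0$ for $j\leq3$. The projector $\pi$ acts on the Hochschild--Serre spectral sequence, and therefore $\pi H^3_{et}(Y,\mu_\ell^{\otimes2})=0$.

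Assume now $\ell=p$. Let $\Omega^a$ be the sheaf of absolute differential forms $\Omega^a_{Y/\F_p}$, and let $\mathcal{B}^a\subset \mathcal{Z}^a\subset\Omega^a$ be the sheaves of exact and of closed forms. By \cite{GL},
$$H^3(Y,\Z/p(2))=H^1_{Zar}(Y,\Omega^2_{\log})\subset H^1_{et}(Y,\Omega^2_{\log}).$$
The Cartier operator $C$ provides exact sequences of \'{e}tale sheaves, compatible with pull-backs:
$$0\rightarrow\Omega^2_{\log}\rightarrow \mathcal{Z}^2\stackrel{C-1}{\longrightarrow}\Omega^2\rightarrow0,$$
$$0\rightarrow \mathcal{B}^a\rightarrow \mathcal{Z}^a\stackrel{C}{\rightarrow}\Omega^a\rightarrow0,\qquad
0\rightarrow \mathcal{Z}^{a-1}\rightarrow\Omega^{a-1}\stackrel{d}{\rightarrow} \mathcal{B}^a\rightarrow0.$$
(These facts are usually stated for smooth schemes over a perfect field. They hold for $Y$, which is a filtered limit of smooth $\F_p$-schemes with affine transition maps.)

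We have $H^1(S,\mathcal{O}_S)=0$, and $H^0(S,\Omega^1_{S/k})=0$ by the theorem of Rudakov and Shafarevich (see \cite[Chapter 9]{book}). The K\"{u}nneth formula thus gives as above $\pi H^j(Y,\Omega^a_{Y/k})=0$ for $a+j\leq3$. The sheaf $\Omega^a$ has a finite functorial filtration with quotients $\Omega^b_{k/\F_p}\otimes_k\Omega^{a-b}_{Y/k}$, so
$$\pi H^j_{et}(Y,\Omega^a)=0\quad{\rm for}\ a+j\leq3.$$
The same vanishing for $\mathcal{Z}^a$ follows by induction on $a$. Indeed $\mathcal{Z}^0\cong\Omega^0$. For $a>0$, the group $\pi H^j_{et}(\mathcal{B}^a)$ lies between $\pi H^j_{et}(\Omega^{a-1})$ and $\pi H^{j+1}_{et}(\mathcal{Z}^{a-1})$ in an exact sequence, so it vanishes for $a+j\leq3$, and then so does $\pi H^j_{et}(\mathcal{Z}^a)$. Finally $\pi H^1_{et}(\Omega^2_{\log})$ lies between $\pi H^0_{et}(\Omega^2)=0$ and $\pi H^1_{et}(\mathcal{Z}^2)=0$.
\cqfd

\begin{theo}\label{descent} Let $\Gamma\in CH^2(S\times S)$ act as $0$ on $A_0(S_L)$, where $L$ is an algebraic closure of $k(S)$. Then $\Gamma$ acts as $0$ on $A_0(S_K)$ for all field extensions $K/k$ if and only if $B(\Gamma)\in{\rm Tr}(N)$.
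\end{theo}
{\bf Proof.} The condition is necessary by Lemma \ref{BSlemma}. Assume conversely that $B(\Gamma)\in{\rm Tr}(N)$. Let $H\subset G$ be an open subgroup with fixed field $k'$. As $S$ has a rational point and its Picard scheme is \'{e}tale, $N^H={\rm Pic}(S_{k'})$. For $x,\,y\in N^H$, the push-forward of $x\times y$ under $Y_{k'}\rightarrow Y$ is a cycle over $k$ inducing the tensor (\ref{transfer}). There is thus a cycle $\beta\in CH^2(Y)$, supported on $D\times S$ for some curve $D\subset S$, with $\beta_{\kb}=[B(\Gamma)]$. Such a cycle acts as $0$ on $CH_0(S_K)$ for all $K$.

The kernel of the map on Chow groups given by a field extension is a torsion group. The hypothesis therefore gives $n\Gamma_*(\eta-o)=0$ in $CH_0(S_{k(S)})$ for some $n>0$. By Lemma \ref{BSlemma} applied to $n\Gamma$,
$$n\,\pi(\Gamma-\beta)_{\kb}=[nB(\Gamma)]-n[B(\Gamma)]=0.$$
Hence $\pi(\Gamma-\beta)$ is a torsion element of $CH^2(Y)$, and it vanishes by Proposition \ref{torsionfree}. So $\Gamma$ and $\beta$ have the same action on $A_0(S_K)$.
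\cqfd

The geometric input is the next statement, whose proof occupies section \ref{secproof}.
\begin{prop}\label{geometric} Let $S$ be a $K3$ surface over an algebraically closed field, and let $g$ be a symplectic automorphism satisfying $(*)$. Then:

(a) $g_*$ is the identity on $CH_0(S)$.

(b) $g$ acts trivially on the discriminant group $N^\vee/N$.

(c) If $g$ is an involution, $N_g\cong E_8(-2)$.
\end{prop}
{\bf Proof of Theorem \ref{main}.} The last assertion is Proposition \ref{geometric}(a). The same statement over an algebraic closure of $k(S)$ allows us to apply Theorem \ref{descent} to $m({\rm Graph}(g)-\Delta_S)$, and this gives the equivalence of (i) and (ii).

Let $B=g_*-Id\in N_\Q\otimes N_\Q$. By (b), it maps $N^\vee$ to $N$, that is, $B\in N\otimes N$. Its image is $N_{g,\Q}$ and its kernel is the orthogonal complement of $N_{g,\Q}$. As $N_g$ is saturated, it follows that $B\in N_g\otimes N_g$. Let $H$ be the kernel of the action of $G$ on $N_g$. Since $g$ is defined over $k$, $B$ is $G$-invariant, and
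$$d(g)B=\sum_{\sigma\in G/H}\sigma B\in{\rm Tr}(N).$$
\cqfd
{\bf Proof of Theorem \ref{involution}(i).} Put $E=N_i$. By (c), the intersection form on $E$ is $-2\langle\,,\,\rangle$, where $\langle\,,\,\rangle$ is the positive definite form of the root lattice $E_8$. The endomorphism $B=i_*-Id$ is $-2\,Id$ on $E$ and $0$ on $E^\perp$. Let $R\subset E$ be the set of the $240$ roots. The Weyl group acts absolutely irreducibly on $E_\Q$, so $x\mapsto\sum_{\alpha\in R}\langle\alpha,x\rangle\alpha$ is a scalar on $E_\Q$. Its trace is $480$, so this scalar is $60$. Therefore
$$\sum_{\alpha\in R}\alpha\otimes\alpha=60\,B.$$
The set $R$ is $G$-stable, and each $G$-orbit contributes a tensor (\ref{transfer}) to the left-hand side. Thus $60B\in{\rm Tr}(N)$. As $d(i)B\in{\rm Tr}(N)$ too, Theorem \ref{main} concludes the proof.
\cqfd
\begin{rema}\label{nopoint}{\rm Let $i$ be a symplectic involution in characteristic $\not=2$, with no assumption on $S(k)$. A closed point $x$ gives a rational point $x'$ of $S_{k(x)}$. The class $z=i(x')-x'$ satisfies $i_*z=-z$, so $120z=0$ by what we just proved. Pushing forward to $S$, we find that $120(i_*-Id)=0$ on $CH_0(S)$. We do not know whether $120$ can be replaced by $60$ here.}
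\end{rema}

\section{Proof of Proposition \ref{geometric}\label{secproof}}
In characteristic $0$, we reduce to $k=\mathbb{C}$ by the Lefschetz principle. Then (a) is Theorem \ref{complex}, (b) holds because $g$ acts trivially on the transcendental lattice, and (c) is due to Nikulin and Morrison (see \cite{vGS}).

Assume from now on that $p>0$. Let $W=W(k)$, let $M=H^2_{cris}(S/W)$, and let $h$ be the height of the formal Brauer group $\widehat{{\rm Br}}(S)$. Either $h\leq10$, or $h=\infty$. In the second case $N$ has rank $22$, by the Tate conjecture for $K3$ surfaces (see \cite[Chapters 17 and 18]{book}, and \cite{KMP} for $p=2$).

\begin{lemm}\label{lift} Assume that $h$ is finite. There are a projective lifting $\mathcal{S}$ of $S$ over $W$ to which all line bundles of $S$ extend, and a lifting of $g$ to a symplectic automorphism of $\mathcal{S}$.
\end{lemm}
{\bf Proof.} It suffices to construct formal liftings, since an ample line bundle will extend to them.

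Suppose first that $g$ has finite order $n$ prime to $p$. By \cite[Section 4]{LM}, the locus in the deformation space of $S$ where all line bundles extend is formally smooth over $W$, of relative dimension $20-{\rm rank}\,N$. It is stable under $g$. As $n$ is invertible in $W$, the fixed locus of $g$ in it is formally smooth as well, so it has a $W$-point. The corresponding lifting of $g$ has order $n$, because $H^0(S,T_S)=0$. It multiplies the $2$-form by an $n$-th root of unity congruent to $1$ modulo $p$, hence by $1$.

Suppose now $p\geq13$. Let $u$ be the automorphism of $\widehat{{\rm Br}}(S)$ induced by $g$. Jang \cite{jangrep} proved that for $p$ odd and $h$ finite, ${\rm Aut}\,S$ acts through a finite group on the orthogonal complement of $N$ in $M$. This complement contains the part of slope $<1$, which is the Dieudonn\'{e} module $H^2(S,W\mathcal{O}_S)$ of $\widehat{{\rm Br}}(S)$. So $u$ has finite order.

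The ring ${\rm End}\,\widehat{{\rm Br}}(S)$ is the maximal order of a central division algebra of degree $h$ over $\Q_p$, and the kernel of its action on the tangent space $H^2(S,\mathcal{O}_S)$ is its maximal ideal $\mathfrak{m}$. As $g$ is symplectic, $u$ belongs to the pro-$p$ group $1+\mathfrak{m}$. If $u\not=1$, the division algebra thus contains $\Q_p(\zeta_p)$, and $p-1$ divides $h$. This is impossible since $h\leq10$. Hence $u=1$.

We conclude as in \cite{janglift}, using the following results of Deligne and Ogus (see \cite{deligne}, \cite{ogus}, \cite{janglift}). For $p$ odd, the formal liftings of $S$ over $W$ correspond to the isotropic direct summands $\lambda\subset M$ of rank one which lift $F^2H^2_{dR}(S)$, and $\lambda$ is then the module of $2$-forms of the lifting. A line bundle extends if and only if its class is orthogonal to $\lambda$, and an automorphism extends if and only if it preserves $\lambda$.

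Consider the slope decomposition $M=M_{<1}\oplus M_1\oplus M_{>1}$. The summand $M_{>1}$ is totally isotropic, orthogonal to $M_1\supset N$ and dual to $M_{<1}$, and its reduction modulo $p$ contains $F^2H^2_{dR}(S)$. As $u=1$, $g$ acts trivially on $M_{<1}$, hence on $M_{>1}$. Any $\lambda\subset M_{>1}$ lifting $F^2H^2_{dR}(S)$ therefore has the required properties.
\cqfd
{\bf Proof of Proposition \ref{geometric}.} Assume first that $h$ is finite, and take $\mathcal{S}$ as in Lemma \ref{lift}. Specialization identifies the N\'{e}ron--Severi lattice of its geometric generic fiber with $N$, compatibly with $g$. So (b) and (c) follow from the case of characteristic $0$. A point $x\in S(k)$ extends to a section $\tilde{x}$ of $\mathcal{S}$ by Hensel's lemma. The points $\tilde{x}$ and $g(\tilde{x})$ are rationally equivalent on the geometric generic fiber, and specializing this relation gives (a).

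Assume now that $N$ has rank $22$. Then $A_0(S)=0$ by Fakhruddin's theorem \cite{fakhruddin} (for $p=2$, $S$ is even unirational), which gives (a). For $\ell\not=p$, the lattice $N\otimes\Z_\ell=H^2(S,\Z_\ell(1))$ is unimodular, so $N^\vee/N$ is a $p$-group. For $p\geq13$, (b) is Nygaard's theorem \cite{nygaard} that in odd characteristic an automorphism of a supersingular $K3$ surface acting trivially on the $2$-form acts trivially on $N^\vee/N$ (see also \cite{jangrep}).

It remains to prove (b) and (c) when $g$ has finite order prime to $p$. We then have an orthogonal decomposition of $F$-crystals $M=M^g\oplus M'$. As $g$ acts trivially on $H^0(S,\Omega_S^2)$ and on $H^2(S,\mathcal{O}_S)$, the subspace $M'/pM'$ of $H^2_{dR}(S)$ lies in $F^1$ and meets $F^2$ trivially. By Mazur's description of the Hodge filtration, the Frobenius $\varphi$ of $M'$ is $p$ times a bijection. So $M'$ is generated over $W$ by the solutions of $\varphi(x)=px$.

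On the other hand $N\otimes\Z_p=\{x\in M,\,\varphi(x)=px\}$, since $N$ has rank $22$ and $N/pN$ injects into $H^2_{dR}(S)$ by \cite{deligne}. Thus $N_g\otimes W=M'$. It follows that $N_g\otimes\Z_p$ is unimodular, with $g$ acting trivially on its orthogonal complement. This proves (b).

Finally let $g$ be an involution, so that $p\not=2$. It has $8$ fixed points \cite{DK}, and the Lefschetz formula shows that the antiinvariant lattice $E=N_g$ has rank $8$. As $E$ is orthogonal to an invariant ample class, it is negative definite and contains no class of square $-2$. By the above, $E$ is unimodular at all odd primes. Moreover $E\otimes\Z_2$ is the antiinvariant part of an involution of a unimodular lattice, so $E^\vee/E\cong(\Z/2)^a$, with $a\leq8$. Hermite's constant in dimension $8$ being $2$, we get $4\leq2\cdot2^{a/8}$. Hence $a=8$, and $E=E'(-2)$ with $E'$ positive definite and unimodular of rank $8$, without vectors of norm $1$. So $E'=E_8$.
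\cqfd
\begin{rema}{\rm Let $p$ be odd and $h$ finite. The proof shows that (a) holds for every $g$ acting trivially on $\widehat{{\rm Br}}(S)$, in particular for every symplectic $g$ if $p-1$ does not divide $h$. Conversely, if (a) holds over an algebraic closure of $k(S)$, Lemma \ref{BSlemma} shows that $g^*-Id$ maps $M_\Q$ to its part of slope $1$, so $g$ acts trivially on $\widehat{{\rm Br}}(S)$. It is thus the formal Brauer group, and not only its tangent space, which decides whether $g$ acts trivially on $0$-cycles.}
\end{rema}

\section{Proofs of Theorems \ref{involution}(ii) and \ref{wild}\label{secexamples}}
We begin with a divisibility property of the lattice $E_8$. We denote its Weyl group by $\mathcal{W}$.
\begin{lemm}\label{weyl} If a subgroup $H\subset\mathcal{W}$ fixes $x,\,y\in E_8$, then $480$ divides $[\mathcal{W}:H]\,\langle x,y\rangle$.
\end{lemm}
{\bf Proof.} We may assume that $x$ and $y$ are nonzero and that $H$ is their full common stabilizer. Up to conjugation, $H$ is then a proper standard parabolic subgroup. The maximal ones and their indices are
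$$\begin{array}{c|c|c|c|c|c|c|c}
E_7&D_7&E_6A_1&A_7&D_5A_2&A_6A_1&A_4A_3&A_4A_2A_1\\ \hline
240&2160&6720&17280&60480&69120&241920&483840
\end{array}$$
The last six indices are divisible by $480$. If $H$ lies in none of these six subgroups, it is of type $E_7$ or $D_7$, or it is their intersection, of type $D_6$ and index $30240=63\cdot480$. In the first two cases the index is divisible by $240$. Moreover $x$ and $y$ are then integral multiples of the same vector of the even lattice $E_8$, so $\langle x,y\rangle$ is even.
\cqfd
{\bf Proof of Theorem \ref{involution}(ii).} Fix an algebraically closed field of characteristic $\not=2$. Let $U$ be the variety of forms $f(u,x_1,x_2)$ of degree $6$, where $u$ has weight $2$, such that
$$D:\ w^2=f(u,x_1,x_2)$$
is a smooth del Pezzo surface of degree $1$ in $\mathbb{P}(2,1,1,3)$ on which the curve $u=0$ is smooth. It is a dense open set in an affine space of dimension $16$. The double cover $q:S\rightarrow D$ branched along this curve is the $K3$ surface
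$$S:\ w^2=f(x_0^2,x_1,x_2).$$
The involution $i:(x_0,w)\mapsto(-x_0,-w)$ is symplectic; this is the family of double planes of \cite{vGS}. It lifts the Bertini involution $w\mapsto-w$ of $D$, which acts as $-Id$ on $K_D^\perp\cong E_8(-1)$. So $q^*K_D^\perp\subset E:=N_i$, and equality holds since both lattices are isomorphic to $E_8(-2)$. We now take for $S$ the generic member of the family, over the function field $k_0$ of $U$.
\begin{claim} We have $N=\Z\theta\oplus E$, where $\theta$ is the polarization of degree $2$, and the Galois group of $k_0$ acts on $E$ through the whole of $\mathcal{W}$.
\end{claim}
{\bf Proof of the claim.} A polarized $K3$ surface has finitely many automorphisms, so it arises from finitely many orbits of $GL_1\times GL_2$ on $U$. Our family therefore has at least $11$ moduli. Supersingular $K3$ surfaces have at most $9$ moduli \cite{ogus}. In characteristic $0$, or in finite height \cite{LM}, those of Picard number $\rho$ have $20-\rho$ moduli. Hence $N$ has rank $9$, and its invariant part is $\Z\theta$. For $x\in N$, write $2x=a\theta+e$ with $a\in\Z$ and $e\in E$. Then $4x^2=2a^2+e^2$, and $4$ divides $e^2$. So $a$ is even, and $x\in\Z\theta\oplus E$.

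The markings of ${\rm Pic}\,D$ form an \'{e}tale $\mathcal{W}$-torsor $\widetilde{U}\rightarrow U$. Every point of $\widetilde{U}$ is obtained by blowing up $8$ ordered points of $\mathbb{P}^2$ in general position, and then choosing a basis $x_1,\,x_2$ of $H^0(-K_D)$, a section $u$ of $-2K_D$ subject to open conditions, and a nonzero vector $w$ in the line of $H^0(-3K_D)$ defining the ramification curve of the bianticanonical map. These data are parameterized by an irreducible variety. So $\widetilde{U}$ is irreducible, which proves the second assertion.
\cqfd
Let $k=k_0(S)$. Then $S_k$ has a rational point $o$, and the image of the Galois group in ${\rm Aut}\,N$ is unchanged, because $k/k_0$ is a regular extension. Over the function field $K$ of $S_k$, consider $z=\eta-o\in A_0(S_K)$, and let $m$ be the order of $i_*z-z$. It divides $60$ by part (i).

By Lemma \ref{BSlemma}, $mB\in{\rm Tr}(N)$, where $B=i_*-Id\in E\otimes E$. Applying the equivariant projection $N\rightarrow E$ to both factors, we see that $mB$ is an integral combination of tensors (\ref{transfer}) with $x,\,y\in E$. The trace of such a tensor is $-2[G:H]\langle x,y\rangle$. As $[G:H]$ is a multiple of the index of the image of $H$ in $\mathcal{W}$, this trace is divisible by $960$ by Lemma \ref{weyl}. But the trace of $mB$ is $-16m$. Thus $m=60$.
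\cqfd

{\bf Proof of Theorem \ref{wild}.} We use Artin--Schreier pull-backs of rational elliptic surfaces. For $p=11$, surfaces of this kind were studied by Dolgachev and Keum, and by Sch\"{u}tt \cite{schuett}. Put $u=t^p-t$ and consider over $\F_p$ the equations
$$\begin{array}{ll}
y^2+uxy+y=x^3&(p=2),\\
y^2=x^3+ux^2+1&(p=3),\\
y^2=x^3+ux+1&(p=5),\\
y^2=x^3+x+u&(p=7,\,11).
\end{array}$$
Their discriminants are nonzero and their coefficients satisfy ${\rm deg}_t\,a_j\leq2j$. So they define Weierstrass fibrations $X\rightarrow\mathbb{P}^1$ with fundamental line bundle $\mathcal{O}(2)$. As $du/dt=-1$, the Jacobian criterion shows that $X$ is smooth over $\mathbb{A}^1$. At $t=\infty$ the equation is minimal. Indeed, the invariants $a_1$ (for $p=2$), $b_2$ ($p=3$), $c_4$ ($p=5$) and $c_6$ ($p=7,\,11$) vanish there to order $0$, $1$, $3$ and $12-p$ respectively, which is less than their weight. Hence $X$ has only rational double points, and its minimal resolution $S$ is a $K3$ surface.

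The translation $t\mapsto t+1$ defines an automorphism $g$ of order $p$ of $X$ and of $S$. It preserves the $2$-form $dt\wedge dx/(2y+a_1x+a_3)$, and it fixes pointwise the fiber of $X$ over $\infty$.

Suppose that $g$ acts trivially on $CH_0(S_L)$, with $L$ algebraically closed and uncountable. As $L$ contains $\F_p(S)$, Lemma \ref{BSlemma} applies to a nonzero multiple of ${\rm Graph}(g)-\Delta_S$. Let $\ell\not=p$ be a prime and $\zeta\in\overline{\Q}_\ell$ a primitive $p$-th root of unity. It follows that the $\zeta$-eigenspace $V$ of $g^*$ in
$$H^2(X_{\overline{\F}_p},\overline{\Q}_\ell)\subset H^2(S_{\overline{\F}_p},\overline{\Q}_\ell)$$
lies in the span of the divisor classes. The eigenvalues of the Frobenius $F$ on $V$ are therefore $p$ times roots of unity, and ${\rm tr}(F|V)/p$ is an algebraic integer.

We now compute this trace. For $j\in\F_p$, let $n_j$ be the number of $\F_p$-points of the projective cubic obtained by setting $u=j$ in the equation. A fixed point of $g^{-j}F$ lies either over one of the $p$ roots of $t^p-t=j$, or over $\infty$. There are thus $pn_j+c$ fixed points on $X$, with $c$ independent of $j$. The surface $X$ has no odd cohomology, and $g$ acts trivially on $H^0$ and $H^4$. The Lefschetz formula then gives
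$${\rm tr}(F|V)=\frac{1}{p}\sum_{j\in\F_p}\zeta^j(pn_j+c)=\sum_{j\not=0}(n_j-n_0)\zeta^j.$$
As $\zeta,\ldots,\zeta^{p-1}$ is a basis of the ring of integers of $\Q(\zeta)$, all the $n_j$ must be congruent modulo $p$.

For $p=2$, one finds $n_0=3$ and $n_1=4$. For $p$ odd, write the cubic as $y^2=P_j(x)$. Then $1-n_j$ is congruent modulo $p$ to the coefficient of $x^{p-1}$ in $P_j^{(p-1)/2}$. This coefficient is $j$, $2j$, $3j$, $20j$ for $p=3,\,5,\,7,\,11$ respectively. In every case $n_0\not\equiv n_1$ modulo $p$, a contradiction.
\cqfd

\end{document}
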